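# On the critical self-interaction exponent for the spherically symmetric Einstein–Yang–Mills–Higgs equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spherically symmetric Einstein–Yang–Mills–Higgs system in Bondi coordinates, with a self-interaction potential of either sign and of size $|V(t)|\le K_0t^{p+1}$. Tadmon and Tchapnda proved global existence for small data when $p\ge 3/2$. We find the exact range of $p$. If $p>1/\sqrt2$, small data give global, decaying and future causally geodesically complete solutions. This includes the classical potential $V(t)=t^2$. If $1/2<p\le1/\sqrt2$ and $V(t)=-t^{p+1}/(p+1)$, every sufficiently small positive multiple of a nonzero nonnegative datum develops a trapped sphere. The decay rate that we obtain for $1/\sqrt2<p<1$ is also optimal.

**Keywords:** Einstein–Yang–Mills–Higgs equations, Bondi coordinates, critical exponent, global solution, trapped surface.

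## 1. Introduction

A weak self-gravitating massless field is expected to disperse. A self-interaction potential $V(\Phi^\dagger\Phi)$ can work against dispersion, and its effect on weak fields is governed by the order $p+1$ to which $V$ vanishes at the origin. This paper determines, in spherical symmetry, which orders guarantee that small data have a complete future.

The characteristic problem in Bondi coordinates was solved for small data by Christodoulou [6] for the Einstein–scalar field system. Chae adapted the method to the nonlinear Einstein–Klein–Gordon system [4] and, for $p\ge3$, to the Einstein–Maxwell–Higgs system [5]. Tadmon and Tchapnda [20] treated the $\mathfrak{su}(2)$ Einstein–Yang–Mills–Higgs (EYMH) system for $p\ge3/2$, and pointed out that this leaves out $V(t)=t^2$. For a real scalar field, slowly decaying data were studied by Luk, Oh and Yang [12] without a potential, and by Liu and Zhang [11] with one. Shen and Wan [19] have recently found thresholds for stability in terms of the decay and regularity of the data.

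Without symmetry, Kauffman and Lindblad [10] proved the stability of Minkowski space for the massless Einstein–Maxwell–Klein–Gordon system. Jia and Guo [8] studied the EYMH system under bounds $|V^{(s)}(t)|\le C_st^{\tilde\gamma}$ with $\tilde\gamma>3/2$, which for $s=1$ means $p>3/2$.

More is known on a fixed background. John [9] proved that small compactly supported data for $\phi_{tt}-\Delta\phi=|\phi|^q$ on $\mathbb R^{1+3}$ give global solutions if $q>1+\sqrt2$, and blow-up if $1<q<1+\sqrt2$. Schaeffer [18] proved blow-up at the endpoint. See [15] for asymptotically flat backgrounds. Here $q=2p+1$, so John's exponent corresponds to $p=1/\sqrt2$.

We prove that $p=1/\sqrt2$ remains the exact threshold when the metric and the gauge field are dynamical. At the threshold, and for $1/2<p<1/\sqrt2$, arbitrarily small data produce trapped surfaces. To our knowledge, neither global existence for $p<1$ nor this instability was previously known for the gravitating system.

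The existence proof combines the framework of [6, 20] with weights of John's type. The instability is harder. One has to follow the solution from small data until gravity becomes strong, and to exclude a singularity at the centre whose future cone would cut off the development before any sphere is trapped. We rescale at the time when the nonlinearity becomes significant and argue by contradiction. Several known ideas enter:

- an integral inequality of the kind used by John and by Zhou [21];
- Dafermos's observation [7] that the absence of trapped spheres gives a priori bounds even when $V<0$;
- the Lyapunov functional of Antonini and Merle [1], developed by Merle and Zaag [14];
- Obata's identity [16].

Section 2 recalls the field equations. Section 3 reduces them to an evolution system and gives the local theory. Section 4 states and proves the results.

## 2. The Einstein–Yang–Mills–Higgs system

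### 2.1. Equations of motion

We use the conventions of [20]. The unknowns are a Lorentzian metric $\mathbf g$, an $\mathfrak{su}(2)$ potential $A=A^IT_I$ with curvature $F$, and a complex doublet $\Phi$. With $\widehat\nabla\Phi=d\Phi-\frac i2A^I\sigma_I\Phi$, where the $\sigma_I$ are the Pauli matrices, the equations are

$$
\begin{aligned}
R_{\mu\nu}-\tfrac12R\,\mathbf g_{\mu\nu}&=F_{\mu\lambda}\cdot F_\nu{}^\lambda-\tfrac14\mathbf g_{\mu\nu}F_{\lambda\rho}\cdot F^{\lambda\rho}+2\,\mathrm{Re}\,(\widehat\nabla_\mu\Phi)^\dagger\widehat\nabla_\nu\Phi-\mathbf g_{\mu\nu}\big((\widehat\nabla^\lambda\Phi)^\dagger\widehat\nabla_\lambda\Phi+V\big),\\
(\nabla^\mu F_{\mu\nu}+[A^\mu,F_{\mu\nu}])^I&=-\mathrm{Im}\,(\Phi^\dagger\sigma_I\widehat\nabla_\nu\Phi),\qquad\qquad
\widehat\nabla^\mu\widehat\nabla_\mu\Phi=V'(\Phi^\dagger\Phi)\Phi .
\end{aligned}\tag{2.1}
$$

Throughout, $V\in C^1([0,\infty))\cap C^2((0,\infty))$ is real and, for some $p>1/2$,

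$$|V(t)|+t|V'(t)|+t^2|V''(t)|\le K_0t^{p+1}\qquad(0<t\le1).\tag{2.2}$$

### 2.2. The spherically symmetric ansätze and field equations

As in [20], we take

$$\mathbf g=-g\tilde g\,du^2-2g\,du\,dr+r^2d\Omega^2,\qquad A=aT_3\,du,\qquad \Phi=\binom0\phi,$$

where $g,\tilde g,a$ are real functions of $(u,r)$ and $\phi$ is complex. On functions of $(u,r)$ a prime denotes $\partial_r$. The equations become

$$
\begin{gathered}
g'=gr|\phi'|^2,\qquad (r\tilde g)'=g\Big(1-\frac{r^2a'^2}{2g^2}-r^2V\Big),\qquad \Big(\frac{r^2a'}g\Big)'=r^2\,\mathrm{Im}(\phi^*\phi'),\\
2\partial_u(r\phi)'+ia(r\phi)'+\tfrac i2ra'\phi-r^{-1}(r^2\tilde g\phi')'=-rgV'(|\phi|^2)\phi .
\end{gathered}\tag{2.3}
$$

The other components of (2.1) follow from the Bianchi identity, charge conservation and regularity at the centre; see [5, 6] and [20, Remark 2.1].

## 3. Reduction to a nonlinear evolution system

Put $W=(r\phi)'$, and normalize $g=1$ and $a=0$ at $r=0$. Integrating the first three equations of (2.3) gives

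$$
\begin{gathered}
\phi=\frac1r\int_0^rW\,ds,\qquad g=\exp\int_0^r\frac{|W-\phi|^2}s\,ds,\qquad Q=\int_0^rs\,\mathrm{Im}(\phi^*W)\,ds,\\
a=\int_0^r\frac{gQ}{s^2}\,ds,\qquad \tilde g=\frac1r\int_0^rg(1-E)\,ds,\qquad E=\frac{Q^2}{2r^2}+r^2V(|\phi|^2).
\end{gathered}\tag{3.1}
$$

With $D=\partial_u-\frac12\tilde g\,\partial_r$, the Higgs equation reads

$$DW=\mathcal N[W]:=\tfrac12\tilde g'(W-\phi)-\tfrac i2aW-\tfrac i4ra'\phi-\tfrac r2gV'(|\phi|^2)\phi,\qquad W(0,\cdot)=W_0 .\tag{3.2}$$

**Remark 3.1.** (i) In [20] the normalization is $g\to1$ as $r\to\infty$. It is recovered by replacing $u$ with $\int_0^ug(s,\infty)\,ds$. For our global solutions the two times are comparable, so decay rates are unaffected.

(ii) The matrix $\sigma_1$ in [20, (3.8)] should be $i\sigma_2$, as one sees from [20, (2.29)]. Equation (3.2) includes this correction, which has no effect on the estimates.

The integral curves of $D$ are the *incoming rays*. By a *region* $\mathcal D$ we mean the part of a strip $0\le u\le u_1$ between the centre and the incoming ray from a point $(0,R)$. We need the following standard local result (compare [6]).

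**Lemma 3.2.** *A datum $W_0\in C^1([0,R])$ determines a unique $C^1$ solution of (3.2) on such a region, with $u_1>0$ depending only on $V$ and on upper bounds for $R$ and $\|W_0\|_{C^1}$. Hence a solution continues as long as $r$, $W$ and $W'$ stay bounded. Real data give real solutions.*

*Proof.* Extend $W_0$ to $[0,R+1]$, and fix $M$ larger than twice its $C^1$ norm. Suppose $|W|+|W'|\le M$. We have $\phi'(r)=\int_0^1\theta W'(\theta r)\,d\theta$, with similar formulas for $Q/r^2$ and $\tilde g'$. We also have $W-\phi=r\phi'$ and $r\tilde g''=(g(1-E))'-2\tilde g'$. It follows that:

- $\tilde g$, $\mathcal N$ and their $r$-derivatives are bounded by some $C_M$;
- $\tilde g$ and $\mathcal N$ are Lipschitz functions of $W$ in the supremum norm;
- if $W'$ has modulus of continuity $\mu(\eta)$ in $r$, then $\tilde g'$ and $\mathcal N'$ have modulus $C_M(\mu(\eta)+\eta)$.

Iterate $\partial_uW^{k+1}-\frac12\tilde g[W^k](W^{k+1})'=\mathcal N[W^k]$ on $\{u\le u_1,\ r\le R+1-C_Mu\}$. Backward characteristics stay in this set, because $\tilde g=1$ at $r=0$ and $|\tilde g|\le C_M$. For small $u_1$, the iteration preserves the bound $M$ and a common modulus of continuity of the $r$-derivatives, and it contracts in the supremum norm. The limit is a $C^1$ solution. The same difference estimate gives uniqueness. ∎

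Bondi coordinates cannot contain a trapped sphere, so for real solutions, where $Q=a=0$, we also use double null coordinates. Let $y(u,r)$ be the initial radius of the incoming ray through $(u,r)$, and let $x=y(u,0)$. The centre is $\{x=y\}$. Put $\sigma(x)=r_y(x,x)$ and $\psi=r\phi$. Then $\mathbf g=-4\Lambda\,dx\,dy+r^2d\Omega^2$, and

$$r_y=\exp\Big(-\tfrac12\int_0^u\tilde g'\Big),\quad \frac{du}{dx}=2\sigma,\quad r_x=-\sigma\tilde g,\quad r_{xy}=-\sigma\tilde g'r_y,\quad \Lambda=\sigma gr_y,\quad \psi_y=r_yW.\tag{3.3}$$

Here and below, $\int_0^u$ is taken along the incoming ray. The field equations are

$$(rr_x)_y=(rr_y)_x=-\Lambda(1-r^2V),\tag{3.4}$$

$$(r_y/\Lambda)_y=-r\phi_y^2/\Lambda,\qquad (r_x/\Lambda)_x=-r\phi_x^2/\Lambda,\tag{3.5}$$

$$(\log\Lambda)_{xy}=2r^{-2}(\Lambda+r_xr_y)-2\phi_x\phi_y,\tag{3.6}$$

$$\psi_{xy}=\phi\,r_{xy}-\Lambda rV'(\phi^2)\phi.\tag{3.7}$$

Take data on two intersecting null segments that satisfy (3.5), with $r>0$ of class $C^2$ and with $\Lambda>0$ and $\phi$ of class $C^1$. They have a unique local solution, on a rectangle whose size is controlled by these norms and by lower bounds for $r$ and $\Lambda$ [7, Proposition 1.1].

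On a rectangle, bounds for $r^{\pm1}$, $\Lambda^{\pm1}$ and $\phi$ control those norms, by (3.4), (3.7), (3.6) and (3.5) in this order. Such bounds therefore allow continuation. The *maximal development* of a real datum is obtained from this result and Lemma 3.2. A sphere is *trapped* if $r_x<0$ and $r_y<0$.

## 4. Global classical solutions and formation of trapped spheres

### 4.1. Functional framework and statement of the main results

We write

$$q=2p+1,\qquad \alpha=\frac1p=\frac2{q-1},\qquad \tau=1+u,\qquad \omega=1+u+r,$$

and, for a datum $W_0\in C^1([0,\infty))$ and a solution on a region $\mathcal D$,

$$\|W_0\|_\kappa=\sup_{r\ge0}\big\{(1+r)^\kappa|W_0|+(1+r)^{\kappa+1}|W_0'|\big\},\qquad X_\kappa=\sup_{\mathcal D}\big\{\omega^\kappa|W|+\omega^{\kappa+1}|W'|\big\}.$$

The norms of [20] correspond to $\kappa=2$. We write $f_1\lesssim f_2$ for $f_1\le Cf_2$, and $f_1\asymp f_2$ if the reverse inequality holds too.

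**Theorem 4.1.** *Assume (2.2) with $p>1/\sqrt2$. Let $\kappa>1$ satisfy $1/p\le\kappa\le\min(2p,2)$. There are $\epsilon_0,C>0$ such that, for every complex datum with $\|W_0\|_\kappa\le\epsilon_0$, problem (3.2) has a unique solution $W\in C^1([0,\infty)^2)$. It satisfies*

$$|W|\le C\|W_0\|_\kappa(1+u+r)^{-\kappa},\qquad |W'|\le C\|W_0\|_\kappa(1+u+r)^{-\kappa-1},\tag{4.1}$$

*and the space-time is future causally geodesically complete.*

**Theorem 4.2.** *Let $1/2<p<1$, and let $V(t)=-t^{p+1}/(p+1)$ for $0\le t\le1$. Let $h\ge0$ be a $C^1$ function with $0<\|h\|_2<\infty$. For $W_0=\epsilon h$ and all sufficiently small $\epsilon>0$, the following hold.*

*(i) If $p\le1/\sqrt2$, the maximal development contains a trapped sphere and is future null geodesically incomplete.*

*(ii) If $p>1/\sqrt2$, then $W\ge c\,\epsilon^{2p+1}(1+u+r)^{-2p}$ for $u\ge u_0$, where $c>0$ and $u_0$ do not depend on $\epsilon$.*

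**Remark 4.3.** (i) Condition (2.2) becomes weaker as $p$ decreases. So it guarantees future completeness for small data **if and only if $p>1/\sqrt2$**. It guarantees in addition the rate $(1+u+r)^{-2}$ of [20] **if and only if $p\ge1$**.

(ii) The choice $p=1$, $\kappa=2$ gives the full conclusion of [20] for $V(t)=t^2$.

(iii) In Theorem 4.2, $h$ may be smooth and compactly supported. The instability is thus caused by the potential, and not by roughness or slow decay of the data.

### 4.2. Proof of Theorem 4.1

#### 4.2.1. The a priori estimate

The next proposition is used for both theorems.

**Proposition 4.4.** *Let $2<q\le3$, $1<\kappa\le2$ and $K>0$. There is $\delta>0$ with the following property. Suppose a solution on a region $\mathcal D$ satisfies $X:=X_\kappa\le\delta$ and*

$$|\phi|\le K\tau^{1-\alpha}\omega^{-1}.\tag{4.2}$$

*Then, with constants depending only on $q,\kappa,K,K_0$,*

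$$|g-1|+|\tilde g-1|\lesssim X^2,\qquad |\tilde g'|\lesssim X^2r\,\tau^{1-2\kappa}\omega^{-3},\tag{4.3}$$

$$X\lesssim\|W_0\|_\kappa+S_\kappa,\qquad S_\kappa:=\sup_{\mathcal D}\ \omega^{\kappa+1}\int_0^u|\phi|^q .\tag{4.4}$$

*Proof.* By considering $r\le\tau$ and $r\ge\tau$ separately, one finds

$$\int_0^rs^j(\tau+s)^{-k}ds\lesssim\tau^{j+1-k}(r/\omega)^{j+1}\qquad(j\ge0,\ k>j+1).\tag{4.5}$$

Apply this to (3.1) and to $\phi'=r^{-2}\int_0^rsW'ds$. Without using (4.2), we get

$$|\phi|\lesssim X\tau^{1-\kappa}\omega^{-1},\qquad|\phi'|\lesssim X\tau^{1-\kappa}\omega^{-2},\qquad |Q|+r|Q'|\lesssim X^2r^2\tau^{2-2\kappa}\omega^{-2}.\tag{4.6}$$

Hence $|g-1|+r|g'|\lesssim X^2$ and $|a'|+r|a''|\lesssim X^2\tau^{2-2\kappa}\omega^{-2}$.

Hypothesis (4.2) says that $|\phi|^{q-1}\lesssim\tau^{q-3}\omega^{1-q}$. Together with (2.2), (4.6) and $q\le3$, this gives

$$|W-\phi|^2+|E|+r|E'|\lesssim X^2r^2\tau^{q-1-2\kappa}\omega^{-q-1}.$$

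In particular $|\tilde g-1|\lesssim X^2$. By (3.1),

$$(r^2\tilde g')'=g\big(|W-\phi|^2(1-E)-rE'\big).$$

Since $q>2$, (4.5) yields $|\tilde g'|/r+|\tilde g''|\lesssim X^2\tau^{1-2\kappa}\omega^{-3}$. This proves (4.3).

Differentiating (3.2) gives

$$(D+\tfrac i2a)W'=\tilde g'W'+\tfrac12(r\tilde g''-\tilde g')\phi'-\tfrac{3i}4a'W-\tfrac i4ra''\phi-\tfrac12\big(rgV'(|\phi|^2)\phi\big)'.$$

We insert the bounds above. For the charge terms we use $\tau^{3-3\kappa}\omega^{-2}\le\tau^{1-2\kappa}\omega^{-\kappa}$, which holds because $\kappa\le2$. The result is

$$
\begin{aligned}
|(D+\tfrac i2a)W|&\lesssim X^3\tau^{1-2\kappa}\omega^{-\kappa}+\omega|\phi|^q,\\
|(D+\tfrac i2a)W'|&\lesssim X^3\tau^{1-2\kappa}\omega^{-\kappa-1}+|\phi|^q+|\phi|^{q-1}|W|.
\end{aligned}\tag{4.7}
$$

The term $\frac i2a$ only changes the phase. Since $\frac12\le\tilde g\le2$, the weight $\omega$ on the backward ray from a point lies between $1/4$ and $1$ times its value at that point. Also $\tau^{1-2\kappa}$ is integrable. So the first line of (4.7) gives

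$$\omega^\kappa|W|\lesssim\|W_0\|_\kappa+X^3+S_\kappa.$$

Insert this in the second line and use $\int_0^u|\phi|^{q-1}\lesssim\tau^{q-2}\omega^{1-q}\le\omega^{-1}$. This gives the same bound for $\omega^{\kappa+1}|W'|$. For small $\delta$ the term $X^3$ is absorbed. ∎

#### 4.2.2. Global existence and decay

If $p>1$ we replace $p$ by $1$, so that $1+\sqrt2<q\le3$. Since $\kappa\ge\alpha$, (4.6) implies (4.2) with $K=1$ when $X$ is small. Since $\kappa\le q-1$, it also gives

$$S_\kappa\lesssim X^q\sup_{u\ge0}\ \tau^{\kappa+1-q}\int_0^u(1+s)^{q(1-\kappa)}ds .$$

The supremum is finite. If $\kappa=q-1$, the integral converges because $q(q-2)>1$. If $\kappa<q-1$, then $\kappa\ge\alpha$ gives $q(1-\kappa)\le q-2-\kappa$, so the integral is $\lesssim\tau^{q-1-\kappa}$.

Thus $X\lesssim\|W_0\|_\kappa+X^q$ whenever $X$ is small. On a region, $X$ depends continuously on $u_1$. By Lemma 3.2, for small data the solution exists, with $X\lesssim\|W_0\|_\kappa$, until the ray from $(0,R)$ reaches the centre. Letting $R\to\infty$ proves existence, uniqueness and (4.1).

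#### 4.2.3. Geodesic completeness

From (4.1), (4.7) and $|a|\lesssim\tau^{1-2\kappa}$ we get $|W_u|+|\phi_u|\lesssim\tau^{-1-\kappa}$. Hence

$$|(\log g)_u|\le2\int_0^r|\phi'||W_u-\phi_u|\,ds\lesssim\tau^{-1-2\kappa},\qquad |Q_u|\lesssim r^2\tau^{-1-2\kappa},\qquad r^2|\phi|^q|\phi_u|\lesssim\tau^{-1-2\kappa}.$$

So $|g_u|+|E_u|+|\tilde g_u|\lesssim\tau^{-1-2\kappa}$.

Along an affinely parametrized future causal geodesic, $\dot u\ge0$ and $\tilde g\dot u+2\dot r\ge0$. Therefore the energy $e=g\tilde g\dot u+g\dot r$ satisfies $e\asymp\dot u+|\dot r|$. It is continuous at passages through the centre, and the geodesic equation gives

$$\dot e=\tfrac12(g\tilde g)_u\dot u^2+g_u\dot u\dot r,\qquad\text{so}\qquad|\dot e|\lesssim\tau^{-1-2\kappa}\dot u\,e .$$

Thus $e$ is bounded. On a bounded parameter interval, the geodesic and its tangent vector stay in a compact set, so the geodesic extends. Theorem 4.1 is proved. ∎

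### 4.3. Proof of Theorem 4.2

From now on $\phi$ is real, and $-V'(\phi^2)\phi=|\phi|^{q-1}\phi$ for $|\phi|\le1$.

#### 4.3.1. Three lemmas on the flat equation

In this paragraph $2<q\le1+\sqrt2$ and $r=y-x$.

**Lemma 4.5.** *Let $\chi\ge0$ be continuous on $[0,l_1]\times[0,l_2]$, with $\chi(x,y)\ge\chi_0+c\int_0^x\int_0^y\chi^q$ and $\chi_0,c>0$. Then $c\,l_1l_2\,\chi_0^{q-1}\le C(q)$.*

*Proof.* Suppose $\chi\ge2^k\chi_0$ for $x\ge s_kl_1$, $y\ge s_kl_2$. Then the same holds with $k+1$ in place of $k$ if $c\,l_1l_2(s_{k+1}-s_k)^2(2^k\chi_0)^{q-1}=2$. Start from $s_0=0$. As $\chi$ is bounded, the geometric series $\sum(s_{k+1}-s_k)$ has sum at least $1$. ∎

The second lemma is a form of John's theorem.

**Lemma 4.6.** *For each $c>0$ there is $T(c)<\infty$ with the following property. If $\psi\ge0$ is Lipschitz on $\{0\le x\le y\le T\}$ and*

$$\psi_y(x,y)\ge c(1+y)^{1-q}+c\int_0^x(y-s)^{1-q}\psi(s,y)^q\,ds\quad\text{a.e.},$$

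*then $T\le T(c)$.*

*Proof.* Constants may depend on $c$. For $x\le T/2$, put $\Psi(x)=\psi(x,2x)$ and $J(x)=\int_0^x(1-s/x)\Psi(s)^qds$. The first term of the hypothesis gives $J(1)\gtrsim1$.

For $y\in[\max(x,2s),2x]$ we have $\psi(s,y)\ge\Psi(s)$, and this interval has length at least $x-s$. Integrating the second term over $y\in[x,2x]$ therefore gives $\Psi(x)\gtrsim x^{2-q}J(x)$.

Since $1+2q-q^2\ge0$, it follows that $s\Psi(s)^q\gtrsim J(s)^q$ for $s\ge1$. Now $dJ/dx=x^{-2}\int_0^xs\Psi^qds$, so

$$J((1+\theta)x)-J(x)\gtrsim\theta^2J(x)^q\qquad(x\ge1,\ 0<\theta\le1).$$

With $\theta=1$, $J$ exceeds any prescribed level after a controlled number of steps. After that, $J$ doubles in a step with $\theta=CJ^{-(q-1)/2}$. The product of the resulting factors $1+\theta$ converges. So $J$ would be unbounded on an interval whose length depends only on $c$. ∎

The third lemma excludes a singularity at the centre when the solution is regular on all earlier outgoing cones. Related facts were proved by Caffarelli and Friedman [3] under monotonicity assumptions on the data, which are not available here.

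**Lemma 4.7.** *Let $b$ be measurable, with $0\le b\le b_*$. Let $\psi=r\phi\ge0$ be continuous on $\{-T\le x<0,\ y\ge x\}$, with $\phi$ locally bounded and*

$$\psi(x,y)=\int_x^y\Big(b(z)+\int_{-T}^x(r\phi^q)(s,z)\,ds\Big)dz .\tag{4.8}$$

*Then $\phi$ is bounded on $\{y<0\}$.*

*Proof.* **Step 1: a self-similar upper bound.** For $y<0$, put $m(y)=\int_{-T}^y(r\phi^q)(s,y)\,ds$. This function is continuous, and $0\le\psi_y\le b_*+m(y)$.

Suppose $M=m(y_1)=\max_{y\le y_1}m>b_*$. Put $\ell=M^{-1/\alpha}$ and $\tilde\phi(x,y)=\ell^\alpha\phi(y_1+\ell x,y_1+\ell y)$. On $y=0$ we have $\tilde\phi\le2$ and $\int|s|\tilde\phi^qds=1$. At least half of this integral comes from $s\le-1/4$. As $\tilde\psi=r\tilde\phi$ increases with $y$,

$$\tilde\psi_y\ge\tfrac12(1+4y)^{1-q}+\int_0^x(y-s)^{1-q}\tilde\psi^q\,ds\qquad(0\le x\le y<|y_1|/\ell).$$

Lemma 4.6 gives $M\lesssim|y_1|^{-\alpha}$. Hence $b_*+m(y)\lesssim|y|^{-\alpha}$, and $\phi\lesssim|x|^{-\alpha}$ for $x\le y\le x/4$.

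Next fix $x_1=-\lambda$ and put $\chi(x,y)=\psi(x,y)-\psi(x,x_1/4)$. On $[x_1,x_1/2]\times[2\lambda,3\lambda]$, equation (4.8) gives

$$\psi(x,y)\ge\chi(x,y)\ge\chi(x_1,2\lambda)+(4\lambda)^{1-q}\int_{x_1}^x\int_{2\lambda}^y\psi^q .$$

By Lemma 4.5, $\chi(x_1,2\lambda)\lesssim\lambda^{1-\alpha}$, and so $\psi(x_1,2\lambda)\lesssim\lambda^{1-\alpha}$. We now use monotonicity in $y$, equation (4.8) and the formula $\psi_x=-b(x)-m(x)+\int_x^yr\phi^qdz$. They give

$$\phi+|\psi_x|+|\psi_y|\lesssim|x|^{-\alpha}\quad\text{on}\quad\Gamma=\{x<0,\ x\le y\le2|x|\}.\tag{4.9}$$

So the functions $\lambda^{\alpha-1}\psi(\lambda x,\lambda y)$ are precompact in $C_{\rm loc}(\Gamma)$ as $\lambda\to0$. Every limit $\psi^0=r\phi^0$ satisfies (4.9) and

$$\psi^0_y(x,y)=\int_{-\infty}^x\big(r(\phi^0)^q\big)(s,y)\,ds.\tag{4.10}$$

**Step 2: the limits are self-similar in $y<0$.** Put $x=-e^{-\xi}$, $y=-e^{-\eta}$, $\beta=(\alpha-1)/2>0$ and $Z=(xy)^\beta\psi$. The equation $\psi_{xy}=r^{1-q}\psi^q$ becomes

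$$(\partial_\xi+\beta)(\partial_\eta+\beta)Z=kZ^q,\qquad k=\big(2\sinh\tfrac{\eta-\xi}2\big)^{1-q}.$$

With $\Pi=\frac12\beta^2Z^2-kZ^{q+1}/(q+1)$, we obtain the Antonini–Merle identity in null form:

$$\partial_\xi\big(\tfrac12Z_\eta^2+\Pi\big)+\partial_\eta\big(\tfrac12Z_\xi^2+\Pi\big)=-\beta(Z_\xi+Z_\eta)^2 .$$

Only the continuous mixed derivative $\psi_{xy}$ is needed here. By (4.9), $|Z|+|Z_\xi|+|Z_\eta|\lesssim e^{-\beta(\eta-\xi)}$ and $kZ^{q-1}=xy\,\phi^{q-1}\lesssim1$.

Integrate over $\{\xi_0\le\xi\le\xi_1,\ \eta\ge\xi\}$. The boundary terms on $\eta=\xi$ cancel because $Z_\xi=-Z_\eta$ there, and the others are bounded independently of $\xi_1$. Hence $\iint(Z_\xi+Z_\eta)^2<\infty$. Rescaling translates $Z$ along the diagonal, so each $\phi^0$ is homogeneous of degree $-\alpha$ in $y<0$.

**Step 3: classification.** Suppose $\psi^0\not\equiv0$ in $y\le0$. By homogeneity and monotonicity in $y$, $\psi^0$ is positive when $y/x\ge0$ is small. So (4.10) shows that $\phi^0$ is continuous and positive for $x\le y\le0$.

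Put $t=x+y$, $\rho=r/|t|$, $c_*^{q-1}=\alpha(\alpha+1)$ and $\phi^0=c_*|t|^{-\alpha}U(\rho)$. In this step a prime denotes $d/d\rho$. The wave equation becomes

$$\big(\rho^2(1-\rho^2)^\alpha U'\big)'=\alpha(\alpha+1)\rho^2(1-\rho^2)^{\alpha-1}(U-U^q).$$

Since $U$ is bounded, this gives $U'=O(\rho)$ at $0$. By (4.9), $U'$ is also bounded near $1$.

We show that $U\equiv1$ by Obata's method; compare the uniqueness theorem of [13]. Let

$$w=U^{-1/\alpha},\quad w_1=(1-\rho^2)w'',\quad w_2=w'/\rho,\quad \Sigma=w_1+2w_2,\quad N=2\alpha+2>3 .$$

The equation reads

$$w\Sigma=\tfrac N2\big[1+w'^2-(w-\rho w')^2\big].\tag{4.11}$$

In particular $\Sigma$, $w_1$ and $w_2$ are bounded. Differentiating (4.11) gives $\Sigma'=(Nw_1-\Sigma)w'/w+N\rho w''$. Hence

$$
\begin{aligned}
\big(w^{1-N}(w_1-\Sigma/N)\big)'&=w^{1-N}\big[(N-1)\rho w''-2(w''-w_2)/\rho\big],\\
\big(\rho^2(1-\rho^2)^\alpha w'\big)'&=\rho^2(1-\rho^2)^{\alpha-1}(\Sigma-N\rho^2w_2).
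\end{aligned}
$$

The product rule now yields

$$\Big(\rho^2(1-\rho^2)^\alpha w^{1-N}w'\,(w_1-\Sigma/N)\Big)'=\rho^2(1-\rho^2)^{\alpha-1}w^{1-N}\big(w_1^2+2w_2^2-\Sigma^2/N\big).$$

The left side has integral zero over $(0,1)$. Since $\Sigma^2\le3(w_1^2+2w_2^2)$ and $N>3$, we get $w'=0$. Then (4.11) gives $w=1$.

**Step 4: the limits vanish in $y\le0$.** Otherwise $\psi^0=\psi^*:=c_*r|t|^{-\alpha}$ there. The function $\psi^*$ also satisfies (4.10) for $t<0$.

Fix $y_1\in(0,1)$. For $x\le-1$ and $0\le y\le y_1$, both $\psi^0/r$ and $\psi^*/r$ are $O(|x|^{-\alpha})$. So the two integrands in (4.10) differ by $O(s^{-2})|\psi^0-\psi^*|$. Gronwall's inequality in $y$, applied to $\sup_{x\le-1}|\psi^0-\psi^*|$, gives $\psi^0=\psi^*$ on this set. But $\psi^*(-1,y)\to\infty$ as $y\to1$, which contradicts (4.9).

**Step 5: conclusion.** By Step 4, $\psi=o(|x|^{1-\alpha})$ as $x\to0$, uniformly for $y<0$. With (4.9), this gives $r\phi^{q-1}=\psi\phi^{q-2}=o(|x|^{-1})$. By (4.8), the function $Y(x)=\sup_{y<0}\phi(x,y)$ therefore satisfies

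$$Y(x)\le C+\frac1q\int_{-T}^x\frac{Y(s)}{|s|}\,ds.$$

Thus $Y\lesssim|x|^{-1/q}$, and $r\phi^q$ is bounded for $y<0$. By (4.8) again, $\phi$ is bounded there. ∎

#### 4.3.2. Positivity in the weak field regime, and proof of part (ii)

We return to the gravitating solution with datum $\epsilon h$, in the coordinates (3.3). The symbol $o(1)$ refers to $\epsilon\to0$ and is uniform over the regions considered. Put

$$\gamma=\alpha+1-q,\qquad\text{so that}\qquad q(\alpha-1)=1+\gamma .$$

In case (i) we have $0\le\gamma<3-q<1$.

**Lemma 4.8.** *For small $\epsilon$, the solution exists for $u\le1/\epsilon$, and $X_{q-1}\lesssim\epsilon$ there. Fix $K>0$. For small $\epsilon$, the solution continues on any region as long as*

$$|\phi|\le K(1+x)^{1-\alpha}(1+y)^{-1}.\tag{4.12}$$

*On such a region,*

$$r_y,\ -r_x,\ \Lambda,\ \frac r{y-x}=1+o(1),\qquad (1+x)\,r_{xy}=o(1).\tag{4.13}$$

*Moreover, there is $x_0\ge1$, depending only on $h$, such that for $x\ge x_0$ we have $\psi\ge0$ and*

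$$\psi_y(x,y)\asymp\epsilon h(y)+\epsilon^qy^{1-q}+\int_{x_0}^x(y-s)^{1-q}\psi(s,y)^q\,ds.\tag{4.14}$$

*The constants in (4.14) do not depend on $K$ or $\epsilon$.*

*Proof.* Whenever Proposition 4.4 applies with small $X$, (3.3) and (4.3) give $1+x\asymp\tau$ and $1+y\asymp\omega$ with absolute constants. In continuity arguments we may therefore pass between (4.2) and (4.12), changing $K$ by a fixed factor.

In case (ii), take $\kappa=q-1$. Theorem 4.1 gives $X_\kappa\lesssim\epsilon$ everywhere, and (4.12) holds everywhere.

In case (i), suppose first that $u\le1/\epsilon$ and $X_{q-1}\le C_1\epsilon$. By (4.6), $|\phi|\lesssim C_1\epsilon\tau^\gamma\,\tau^{1-\alpha}\omega^{-1}$. Since $\gamma<1$, (4.2) holds with $K=1$. Also $S_{q-1}\lesssim C_1^q\epsilon^{q-1}=o(\epsilon)$. For a suitable $C_1$, (4.4) improves the assumed bound, and the first assertion follows.

Still in case (i), fix $\kappa$ with $(2q-1)/3<\kappa<q-1$. Under (4.12), since $q(\alpha-1)\ge1$,

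$$S_\kappa\lesssim\epsilon+\sup_{\omega\ge1/\epsilon}\omega^{\kappa+1-q}\log\omega=o(1).$$

By (4.4) and continuity, $X_\kappa=o(1)$. In both cases, continuation and (4.13) now follow from Lemma 3.2, (3.3) and (4.3).

Next, $|\phi\,r_{xy}|\lesssim X_\kappa^3\tau^{2-3\kappa}\omega^{-3}$. The integral of this along the part $u\le1/\epsilon$ of a ray is $O(\epsilon^3\omega^{-3})$. In case (ii), the same holds for the whole ray. In case (i), the remaining part occurs only when $\omega\ge1/\epsilon$, and it contributes

$$O(\epsilon^{3\kappa-3}\omega^{-3})=O(\epsilon^{3\kappa+1-q}\omega^{1-q}).$$

By the choice of $\kappa$, all these contributions are $o(\epsilon^q)\omega^{1-q}$. Integrating (3.7) gives

$$\psi_y=\epsilon h(y)+\int_0^x(1+o(1))(y-s)^{1-q}|\psi|^{q-1}\psi\,ds+o(\epsilon^q)(1+y)^{1-q}.\tag{4.15}$$

Choose $x_0\ge1$ with $\int_0^{x_0}h>0$. For $x\le x_0$ we have $|\phi|\lesssim\epsilon/(1+y)$, so (4.15) implies

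$$\psi\ge\epsilon\int_x^yh-C\epsilon^q\,\frac{y-x}{1+y}.$$

For $y\ge x_0$, the part of the integral in (4.15) over $[0,x_0]$ is therefore $\asymp\epsilon^qy^{1-q}$. Indeed, $\psi\gtrsim\epsilon$ for $s$ near $0$, while negative values of $\psi$ contribute only $O(\epsilon^{q^2}y^{1-q})$.

Thus (4.14) holds at $x=x_0$, and afterwards as long as $\psi\ge0$. It gives $\psi_y>0$, so it persists by continuity. ∎

In case (ii), (4.14) gives $W=\psi_y/r_y\gtrsim\epsilon^q\omega^{1-q}$ for $x\ge x_0$. This proves Theorem 4.2 (ii). From now on we are in case (i).

#### 4.3.3. The scale at which the nonlinearity becomes significant

**Lemma 4.9.** *For small $\epsilon$ there is $L\gtrsim1/\epsilon$ such that the solution exists on $\{x\le L,\ y\le L/\epsilon\}$, satisfies (4.12) there with $K=1$, and*

$$\psi_y(L,y)\asymp L^{-\gamma}y^{1-q}\qquad(L\le y\le L/\epsilon).\tag{4.16}$$

*The constants do not depend on $\epsilon$.*

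*Proof.* For a small constant $c_0$, consider the inequality

$$|\psi_y|\le c_0(1+x)^{-\gamma}(1+y)^{1-q}.\tag{4.17}$$

As long as it holds, $|\phi|\le Cc_0(1+x)^{1-\alpha}(1+y)^{-1}$, and Lemma 4.8 applies with $K=1$. By (4.14) and Lemma 4.6, translated by $x_0$, there is a finite $T_\epsilon$ such that (4.17) cannot hold on the whole triangle $y\le T_\epsilon$.

Work on $y\le T_\epsilon/\epsilon$. Let $L\le T_\epsilon$ be the first value of $x$ at which equality occurs in (4.17), say at $(L,y_*)$. For $u\le1/\epsilon$ we have $X_{q-1}\lesssim\epsilon$, and $\gamma<1$, so the inequality is strict there. Hence $L\gtrsim1/\epsilon$. It remains to prove the lower bound in (4.16).

Evaluate (4.14) at $(L,y_*)$ and multiply by $y_*^{q-1}$. We estimate the terms with constants independent of $c_0$.

- The datum contributes $O(\epsilon L^{q-3})=o(L^{-\gamma})$.
- The integral over $[L/2,L]$ contributes at most $Cc_0^qL^{1+q(1-\alpha)}=Cc_0^qL^{-\gamma}$.
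- For $x_0\le s\le L/2$ we have $y_*-s\ge y_*/2$. Also, (4.14) gives $\psi_y(s,y)\lesssim\psi_y(L,y)$ for $y\ge L$. Hence $\psi(s,y_*)\le\psi(s,L)+Cc_0L^{1-\alpha}$.

Altogether,

$$c_0L^{-\gamma}\le\big(Cc_0^q+o(1)\big)L^{-\gamma}+CI,\qquad I=\epsilon^q+\int_{x_0}^{L/2}\psi(s,L)^q\,ds.$$

Fixing $c_0$ small gives $I\gtrsim L^{-\gamma}$. Finally, (4.14) and monotonicity in $y$ give $\psi_y(L,y)\gtrsim Iy^{1-q}$ for $y\ge L$. ∎

#### 4.3.4. Bounds in the absence of trapped spheres

Suppose, for a contradiction, that there is a sequence $\epsilon_n\to0$ whose maximal developments contain no trapped sphere. With $L=L_n$ from Lemma 4.9, we rescale:

$$(x,y)\mapsto(x/L-1,\ y/L-1),\qquad r\mapsto r/L,\qquad\phi\mapsto L^\alpha\phi .$$

We keep the same letters and usually omit $n$. Put $G=L^{-2\alpha}$, which tends to $0$. Where $G\phi^2\le1$, the equations become

$$
\begin{gathered}
(rr_x)_y=(rr_y)_x=-\Lambda\Big(1+\frac{2G}{q+1}r^2|\phi|^{q+1}\Big),\qquad (r_y/\Lambda)_y=-Gr\phi_y^2/\Lambda,\\
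(\log\Lambda)_{xy}=2r^{-2}(\Lambda+r_xr_y)-2G\phi_x\phi_y,\qquad\psi_{xy}=\phi\,r_{xy}+\Lambda r|\phi|^{q-1}\phi .
\end{gathered}\tag{4.18}
$$

By (4.16), $b_n(y):=\psi_y(0,y)\asymp(1+y)^{1-q}$ on intervals exhausting $[0,\infty)$. We pass to a subsequence along which $b_n$ converges weak-$*$, on every bounded interval, to a function $b\asymp(1+y)^{1-q}$.

Let $\mathcal P(x_1,y_1)=\{0\le x\le x_1,\ x\le y\le y_1\}$. We call $(x_1,y_1)$ *tame* if, for all large $n$, the Bondi solution exists on $\mathcal P(x_1,y_1)$ and $\phi$ is bounded there uniformly in $n$.

In the original variables, such a bound implies (4.12) for some $K$. By Lemma 4.8, an a priori bound on $\phi$ therefore suffices to prove tameness. The same lemma shows that, on the set $\mathcal P$ of a tame point, $\psi\ge0$, $\psi_y\ge0$, and uniformly

$$r_y,\ -r_x,\ \Lambda,\ \frac r{y-x}\to1,\qquad r_{xy}\to0,\qquad \psi_y=b_n(y)+\int_0^x(y-s)^{1-q}\psi^q\,ds+o(1).\tag{4.19}$$

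Since $\psi_x=-\psi_y(x,x)+\int_x^y\psi_{xy}\,dz$, the functions $\psi$ are uniformly Lipschitz there.

**Lemma 4.10.** *(a) Let $(y_0,y_0)$ be tame, with $y_0\le T$ and with $\psi_y\le K$ on $\mathcal P(y_0,y_0)$ for large $n$. Then $(y_0+d,y_0+d)$ is tame for some $d>0$ depending only on $K$ and $T$.*

*(b) Let $(x_1,y_0)$ be tame, with $y_0>x_1$. Then every $(x,y)$ with $0\le x<x_1$ and $y\ge x$ is tame.*

*Proof.* (a) Let $d\le1$. As long as $\psi_y\le M$, we have $\psi\le K(y-x)+M\min(d,y-x)$. Since $q>2$, (4.19) gives

$$\psi_y\le C(K,T)+CM^qd^2+o(1).$$

Take $M=C(K,T)+2$, and then $d$ with $CM^qd^2\le1$. Continuity in $x$ gives the claim.

(b) We solve (4.18) on $\mathcal R=[0,x_1]\times[y_0,y_0+d]$ from its two past edges. Below, $C$ depends only on $q$, an upper bound for $y_0$ and a lower bound for $y_0-x_1$. We will fix $d\le1$ small in terms of $C$, and then take $n$ large. The symbol $O(1)$ denotes quantities bounded independently of $n$.

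Consider a subrectangle with the same past vertex, on which the solution exists and

$$\tfrac12\le\Lambda\le2,\qquad-1\le\phi\le(2G)^{-1/2}.\tag{4.20}$$

*The radius.* The first equation of (4.18) gives $r_x<0$. As there is no trapped sphere, $r_y\ge0$. Comparison with the edges gives $C^{-1}\le r\le C$. The same equation shows that $rr_y\ge0$ decreases in $x$, and that $-rr_x$ increases in $y$. Hence

$$0\le r_y\le C,\qquad\int\sup_y|r_x|\,dx\le C,\qquad\iint|(rr_y)_x|\le Cd,$$

and consequently

$$\iint\big(|r_xr_y|+|r_{xy}|\big)\le Cd.\tag{4.21}$$

*The field.* The second equation of (4.18) and $r_y\ge0$ give $G\int r\phi_y^2\Lambda^{-1}dy\le2$. By the Cauchy–Schwarz inequality, for large $n$,

$$|\phi|\le O(1)+CM\le CM,\qquad M:=\sqrt{d/G}\to\infty .$$

For small $d$ this improves the upper bound on $\phi$ in (4.20).

Next substitute

$$r_{xy}=\frac{|r_xr_y|}r-\frac\Lambda r-\frac{2G}{q+1}\Lambda r|\phi|^{q+1}$$

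in the equation for $\psi$. Using (4.20) and Young's inequality, we find

$$\psi_{xy}\ge\tfrac12\Lambda r\phi_+^q-C(1+|r_xr_y|).$$

The edge contribution $\psi(x,y_0)+\psi(0,y)-\psi(0,y_0)$ is nonnegative and $O(1)$. Put $\chi=\int_0^x\int_{y_0}^y\Lambda r\phi_+^q$. Then (4.21) gives

$$\tfrac12\chi-Cd\le\psi\le O(1)+\chi+Cd\sup_{[0,x]\times[y_0,y]}|\psi| .\tag{4.22}$$

In particular $\phi\ge-Cd$, which improves the lower bound on $\phi$ in (4.20).

*The conformal factor.* By (4.22), $\chi\le CM$. With (4.21), this gives $\iint|\psi_{xy}|\le CM$. The variation of $\psi$ along the edges is $O(1)$. Since $r\,d\phi=d\psi-\phi\,dr$, we obtain

$$\int\sup_y|\phi_x|\,dx+\int\sup_x|\phi_y|\,dy\le CM,\qquad\text{so}\qquad G\iint|\phi_x\phi_y|\le CGM^2=Cd.$$

The third equation of (4.18) now gives $|\log\Lambda|\le Cd+o(1)$. All the bounds in (4.20) have been improved. By the continuation criterion of Section 3, the solution exists on all of $\mathcal R$ and satisfies (4.22) there.

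*A uniform bound.* Put $\tilde\chi=\chi-2Cd$, with the constant of (4.22), so that $\psi\ge\tilde\chi/2$. If $\tilde\chi(x,y)>0$, then at all later points $(x',y')$ of $\mathcal R$,

$$\tilde\chi(x',y')\ge\tilde\chi(x,y)+C^{-1}\int_x^{x'}\int_y^{y'}\tilde\chi^q .$$

For any $x_2<x_1$, Lemma 4.5 therefore bounds $\chi$ on $[0,x_2]\times[y_0,y_0+d/2]$, uniformly in $n$. By (4.22), $\phi$ is uniformly bounded there as well. By uniqueness, the Bondi solution agrees with this solution for as long as it exists. So $(x_2,y_0+d/2)$ is tame.

The step $d$ does not depend on the bound for $\phi$, and the loss $x_1-x_2$ is arbitrarily small. Finitely many repetitions prove (b). ∎

#### 4.3.5. End of the proof of part (i)

Let $T$ be the supremum of the $y_0$ for which $(y_0,y_0)$ is tame. Lemma 4.10 (a) with $y_0=0$ gives $T>0$. By Lemma 4.10 (b), every point with $x<T$ is tame.

By the Lipschitz bounds and (4.19), the functions $\psi_n$ are precompact for locally uniform convergence on $\{0\le x<T,\ y\ge x\}$. Every limit $\psi=(y-x)\phi$ is nonnegative, has $\phi$ locally bounded, and solves

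$$\psi(x,y)=\int_x^y\Big(b(z)+\int_0^x(z-s)\,\phi(s,z)^q\,ds\Big)dz .$$

Gronwall's inequality in $x$, applied to $\sup_{y\le y_1}|\phi^{(1)}-\phi^{(2)}|$, shows that such a solution is unique. So the whole sequence converges.

Since $b\gtrsim(1+y)^{1-q}$, Lemma 4.6 gives $T<\infty$. After a translation, Lemma 4.7 shows that $\phi\le K_1$ on $\{y<T\}$ for some $K_1$. By (4.19), for each $y_0<T$ and all large $n$,

$$\partial_y\psi_n\le K:=\sup_{k}\|b_k\|_\infty+K_1^qT^2+1\qquad\text{on }\mathcal P(y_0,y_0).$$

The constant $K$ does not depend on $y_0$. Applying Lemma 4.10 (a) with $y_0$ close to $T$ gives a tame point on the centre beyond $T$, which is a contradiction. Hence a trapped sphere forms for every sufficiently small $\epsilon$.

Incompleteness follows by the argument of Penrose [17]. Along an outgoing radial null geodesic from the trapped sphere, (3.5) says that $r$ is a concave function of the affine parameter. Its initial slope is negative, and $r>0$ for $y>x$. The geodesic therefore has finite affine length in the maximal development. Theorem 4.2 is proved. ∎

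**Remark 4.11.** The threshold $p=1/\sqrt2$ concerns the class (2.2), in which the sign of $V$ is free, as it is in [5, 20]. We make no claim about nonnegative potentials with $p\le1/\sqrt2$, nor about the completeness of null infinity in Theorem 4.2 (i).
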